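# Exponentially many collisions of hard discs in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $n$ identical hard discs in the plane can undergo $2^{\lfloor (n-1)/2\rfloor}-1$ elastic collisions. Exponential lower bounds were previously known only in dimension at least $3$, and we improve those as well. The examples come from a tower of Weyl chambers of types $A_2$ and $A_1$, weakly coupled along a tree, in which the collision frequency doubles from one level to the next. In the opposite direction, we show that in a cone with dihedral angles at least $\pi/m_{st}$, the walls hit by a billiard trajectory spell a reduced word in the corresponding Coxeter group.

## 1. Introduction

### 1.1. Main results

A problem going back to Sinai asks how many times $n$ identical balls, moving freely in $\mathbb R^d$ and colliding elastically, can hit each other. The number is finite [Sin78, Vas79], and Burago, Ferleger and Kononenko bounded it uniformly in the initial conditions [BFK98]. For fixed $d$, Burdzy proved an upper bound of the form $e^{O(n\log n)}$ [Bur22].

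On a line the maximum is $n(n-1)/2$. Burdzy and Duarte showed that $n^3/27$ collisions are possible when $d\ge2$ [BD19]. Burago and Ivanov then found examples with $2^{\lfloor n/2\rfloor}$ collisions when $d\ge 3$ [BI21]. Their construction needs three dimensions. To our knowledge, it has remained open whether the number of collisions in the plane can be exponential, or even superpolynomial. We show that it can be exponential.

All balls have diameter $1$ and the same mass. A motion on a compact time interval is *regular* if it has finitely many collisions, each involves exactly two balls, none is grazing, and no two are simultaneous. Let $N_d(n)$ be the largest number of collisions in a regular motion of $n$ balls in $\mathbb R^d$.

**Main Theorem** (Corollary 4.3). *For all $d\ge2$ and $n\ge d+1$,*
$$N_d(n)\ \ge\ 2^{(d-1)\lfloor (n-1)/d\rfloor}-1 .$$
*In particular, $N_2(n)\ge 2^{\lfloor (n-1)/2\rfloor}-1$.*

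The bound is achieved on an open set of initial conditions, and a single ball takes part in that many collisions. For $d=3$, it raises the exponential rate of [BI21] from $2^{1/2}$ to $2^{2/3}$. We do not determine the order of $\log N_d(n)$.

**Question 1.1.** Is $\log N_d(n)=O(n)$ for each fixed $d$?

Our examples are small perturbations of billiards in Weyl chambers. The second result shows that the direction of the perturbation matters: opening the dihedral angles of a Weyl chamber never raises the maximal number of collisions. For walls with inward unit normals $n_s,n_t$, the dihedral angle $\theta_{st}$ is defined by $\cos\theta_{st}=-\langle n_s,n_t\rangle$.

**Theorem 1.2** (Corollary 5.2). *Let $(W,S)$ be a Coxeter system of finite rank with Coxeter matrix $(m_{st})$. Let $C$ be a convex polyhedral cone with walls indexed by $S$, and suppose $\theta_{st}\ge\pi/m_{st}$ for all $s\neq t$. Then the walls hit by any billiard trajectory in $C$ form a reduced word of $W$. If $W$ is finite, the number of collisions is at most the number of reflections in $W$, and this bound is sharp.*

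For point masses on a line, the bound of type $A$ was obtained by Chen using the numbers game [Che]. Our proof also allows curved walls, and so it applies to balls.

**Theorem 1.3** (Corollary 5.3). *Consider a regular motion of $n$ identical balls in any dimension. If all colliding pairs are edges of a fixed path, then there are at most $n(n-1)/2$ collisions.*

In our planar examples, the colliding pairs are edges of a tree of valence at most $3$. Among trees, this is therefore the least valence that permits exponential growth.

### 1.2. Discussion of proofs

This subsection is motivation only, and we restrict it to the plane.

**From discs to matrices.** Near a configuration in which some discs touch, the system is approximated by a billiard in a polyhedral cone, with one wall for each contact. Two contacts interact only if they share a disc. The strength of the interaction is the cosine of the angle between them.

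Burago and Ivanov take all these angles close to $\pi/2$ and rescale the contacts at different rates. In the limit the interaction matrix is triangular: each contact kicks later contacts and feels nothing in return. The passage to the cone and this rescaling are both their ideas [BI21]. We prove the versions that we need in Sections 2 and 4.

**The difficulty in the plane.** In the triangular limit, a contact needs a kick between any two of its collisions. To double the number of collisions, one lets it be kicked by two earlier contacts. If all the angles are nearly right, this puts three almost orthogonal contacts on one ball, which is impossible in the plane.

**A driven wedge.** We let the two earlier contacts be almost *opposite*. A third contact can then be almost orthogonal to both. The opposite contacts $p,q$ now interact strongly, forming a Weyl chamber of type $A_2$, so they must be treated as a single level.

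The key observation is that this chamber has a simple periodic orbit when $p$ is kicked at the integer times:
$$\xi_p(t)=2\operatorname{dist}(t,\mathbb Z+\tfrac12),\qquad \xi_q(t)=\operatorname{dist}(t,\mathbb Z).$$
Here $\xi_p,\xi_q$ are the two gaps. The collisions at $p$ and $q$ together occupy $\frac12\mathbb Z$. They happen at different speeds, but a slight bend between $p$ and $q$ makes them deliver equal kicks to the third contact. The next level is then driven at twice the frequency, at the cost of two more discs.

### 1.3. Structure of the article

Section 2 proves a stability lemma and reduces the problem to linear systems. Section 3 constructs the limiting linear system and an explicit trajectory of it. Section 4 realizes this system by balls and proves the Main Theorem. Section 5, which is independent of the others, proves Theorems 1.2 and 1.3.

## 2. Impact systems

### 2.1. Definitions and stability

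Let $\Gamma$ be a finite simple graph with edge set $E$. Two distinct edges are *adjacent* if they share a vertex, and *disjoint* otherwise.

**Definition 2.1.** An *impact system* over $\Gamma$ consists of an open subset $U$ of a finite-dimensional normed space $V$ and, for each $e\in E$, a $C^1$ function $g_e\colon U\to\mathbb R$ and a continuous map $\nu_e\colon U\to V$. We require that

1. $d_xg_e(\nu_e(x))=2$ for all $x\in U$;
2. $d_xg_e(\nu_f(x'))=0$ for all $x,x'\in U$, whenever $e$ and $f$ are disjoint.

Let $x\colon[a,b]\to U$ be a continuous piecewise linear path along which every $g_e$ is nonnegative. A *collision* is a pair $(t,e)$ with $g_e(x(t))=0$. We call $x$ a *trajectory* if the following hold.

- There are finitely many collisions, and none occurs at time $a$ or $b$.
- Edges that collide at the same time are pairwise disjoint.
- Each collision has positive *speed* $w(t,e)=-d_{x(t)}g_e(\dot x(t-))$.
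- For every $t\in(a,b)$,
$$\dot x(t+)-\dot x(t-)=\sum_{e\text{ colliding at }t} w(t,e)\,\nu_e(x(t)).\tag{2.2}$$

**Lemma 2.3.** *Let $x\colon[a,b]\to U$ be a trajectory, and let $Q\subset U$ be a compact neighbourhood of its image. Let $(g'_e,\nu'_e)$ be another impact system over $\Gamma$, defined near $Q$. Suppose that, on $Q$, each $g'_e$ is sufficiently $C^1$-close to $g_e$ and each $\nu'_e$ is sufficiently $C^0$-close to $\nu_e$.*

*Then every initial position and velocity sufficiently close to those of $x$ give a trajectory $x'$ of the new system on $[a,b]$. It has the same number of collisions as $x$ on each edge. The path $x'$, its collision times and its final velocity converge to those of $x$ as the perturbation tends to zero.*

*Proof.* We induct on the number of collision times. If there are none, the lemma follows from compactness. Otherwise, let $t_0$ be the first one, and let $F$ be the set of edges colliding at $t_0$. Write $w_e$ for their speeds and $v$ for the initial velocity.

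At $x(t_0)$ we have $dg_e(v)=-w_e$ and $dg_e\big(v+w_e\nu_e(x(t_0))\big)=w_e$ for $e\in F$. So there is a closed ball $B\subset Q$ about $x(t_0)$ on which
$$g_e>0\quad(e\notin F),\qquad dg_e(v)<0<dg_e\big(v+w_e\nu_e(x(t_0))\big)\quad(e\in F).$$
These inequalities persist under small perturbations.

Put $M=1+\|v\|+\sum_{e\in F}w_e\|\nu_e(x(t_0))\|$. Choose $\tau>0$ so that $4M\tau$ is less than the radius of $B$, and so that $t_0$ is the only collision time in the window $[t_0-\tau,t_0+\tau]\subset(a,b)$. The perturbed motion is straight up to time $t_0-\tau$. Call its velocity $v'$.

Fix $e\in F$. By Definition 2.1(2), velocity jumps at the other edges of $F$ do not affect the value of $g'_e$ along the motion. Until $e$ collides, $g'_e$ therefore takes the same values as along the straight continuation of the initial segment. This function of time has a unique zero in the window, which is simple and close to $t_0$. So $e$ collides at that time, with speed $w'_e$ close to $w_e$.

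Afterwards, again by Definition 2.1(2), the derivative of $g'_e$ along the motion is $dg'_e(v'+w'_e\nu'_e)$, with $\nu'_e$ evaluated at the collision point. This derivative is positive.

Throughout the window the speed of the motion is less than $M$, so it stays in $B$. Thus each edge of $F$ collides exactly once in the window, and no other edge collides. The position and velocity at time $t_0+\tau$ are close to those of $x$, and the induction hypothesis applies from there. ∎

### 2.2. Linear systems and tangent cones

Let $A=(A_{fe})$ be a real $E\times E$ matrix with $A_{ee}=2$ for all $e$, and $A_{fe}=0$ for disjoint $e,f$. It need not be symmetric. The *linear system of $A$* is the impact system on $\mathbb R^E$ in which $g_e$ is the coordinate $\xi_e$ and $\nu_e$ is the $e$-th column of $A$. In this system, a collision at $e$ with speed $w$ adds $wA_{fe}$ to $\dot\xi_f$ for each $f$.

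A *realization* of $\Gamma$ in $\mathbb R^d$ assigns a point $z_i$ to each vertex $i$, so that $|z_i-z_j|=1$ for edges and $|z_i-z_j|>1$ for all other pairs. Its *Gram matrix* $G$ is defined by $G_{ee}=2$, by $G_{ef}=0$ for disjoint edges, and by
$$G_{ef}=\langle z_j-z_i,\ z_k-z_i\rangle\qquad\text{for adjacent edges } e=ij,\ f=ik.$$

The next proposition is a form of the reduction to cones in [BI21].

**Proposition 2.4.** *Let $\Gamma$ be a tree with $n$ vertices, realized in $\mathbb R^d$ with Gram matrix $G$. Suppose that the linear system of $G$ has a trajectory with $N_e$ collisions on each edge $e$. Then a nonempty open set of initial conditions for $n$ balls gives regular motions in which each pair $e\in E$ collides $N_e$ times and no other pair collides.*

*Proof.* Let $V=(\mathbb R^d)^n$. For $e=ij$ and $\lambda>0$, define
$$g_e^\lambda(y)=\frac{|z_j-z_i+\lambda(y_j-y_i)|-1}{\lambda},\qquad g_e^0(y)=\langle z_j-z_i,\ y_j-y_i\rangle,$$
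and put $\nu_e^\lambda=\nabla g_e^\lambda$ for $\lambda\ge0$. These gradients have squared length $2$ and involve only the two balls of $e$. So we have an impact system for each $\lambda\ge 0$. Moreover, $g_e^\lambda\to g_e^0$ in $C^1$ on compact sets as $\lambda\to0$.

We have $\langle\nu_e^0,\nu_f^0\rangle=G_{ef}$. The vectors $\nu_e^0$ are linearly independent: in a linear relation, the coefficient of an edge ending at a leaf must vanish, and we can remove the leaves one at a time. Hence $y\mapsto(g_e^0(y))_e$ is an isomorphism from their span to $\mathbb R^E$. It sends $\nu^0_e$ to the $e$-th column of $G$. The given trajectory therefore lifts to the system with $\lambda=0$.

By Lemma 2.3, for small $\lambda>0$ there is a nearby trajectory $y(t)$ with the same numbers of collisions. Put the centres of the balls at $z_i+\lambda y_i(t)$. Then (2.2) is the law of elastic collision for equal masses. If $\lambda$ is small, pairs that are not edges stay at distance greater than $1$. Applying Lemma 2.3 again, we obtain an open set $\mathcal U$ of initial conditions with these properties, on which the collision times are continuous.

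It remains to remove simultaneous collisions. Suppose that disjoint pairs $e,f$ both collide at time $t_0$. Choose $t_1<t_0$ with no collision in $[t_1,t_0)$. At time $t_1$, displace one ball of $e$ slightly, in the direction of the line of centres at its coming collision. This changes the time of that collision, but not the time of the collision at $f$.

By Lemma 2.3, applied to the time-reversed motion, the displaced state comes from a nearby initial condition in $\mathcal U$. Collision times that were distinct remain distinct. After finitely many such steps we reach a regular motion, and all nearby motions are regular too. ∎

## 3. A tower of driven chambers

Fix $d\ge2$ and $K\ge1$. In this section we construct a linear system over a tree with $dK+1$ vertices, and a trajectory of it with at least $2^{(d-1)K}-1$ collisions.

### 3.1. The tree and the matrix

The tree $\Gamma$ has vertices $b_0,\dots,b_K$, together with $c_k$ and $a_{k,j}$ for $1\le k\le K$ and $1\le j\le d-2$. Its edges are
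$$p_k=b_{k-1}b_k,\qquad q_k=b_kc_k,\qquad r_{k,j}=b_ka_{k,j}.$$
For $k<K$ we also write $r_{k,d-1}=p_{k+1}$. When $d=2$ there are no vertices $a_{k,j}$. The case $d=2$, $K=5$ is drawn below.

```
            c4
            |
      c2    b4 -- b5 -- c5
      |     |
      b2 -- b3 -- c3
      |
b0 -- b1 -- c1
```

Define the *level* of an edge by
$$\ell(p_k)=\ell(q_k)=(d-1)(k-1),\qquad \ell(r_{k,j})=(d-1)(k-1)+j.$$
This is consistent with $r_{k,d-1}=p_{k+1}$. The only adjacent edges of equal level are the pairs $\{p_k,q_k\}$.

A *lower neighbour* of $f$ is an adjacent edge of smaller level. The edges $p_1$ and $q_k$ have no lower neighbours. For $1\le j\le d-1$, the lower neighbours of $r_{k,j}$ are $p_k,q_k,r_{k,1},\dots,r_{k,j-1}$.

Set $w(p_k)=2$ and $\kappa(p_k)=3$. For every other edge $e$, set $w(e)=1$ and $\kappa(e)=2$.

**Definition 3.1.** The matrix $A$ has entries
$$A_{ee}=2,\qquad A_{p_kq_k}=A_{q_kp_k}=-1,\qquad A_{fe}=-\frac{\kappa(f)}{w(e)}\quad\text{if $e$ is a lower neighbour of $f$}.$$
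All its other entries are zero.

Thus $A$ is block triangular with respect to levels, and its diagonal blocks are Cartan matrices of types $A_2$ and $A_1$.

### 3.2. An explicit trajectory

Define sets of times by
$$T_{q_k}=2^{-\ell(q_k)}\mathbb Z,\qquad T_e=2^{-\ell(e)}\big(\mathbb Z+\tfrac12\big)\quad\text{for all other edges }e.$$

**Lemma 3.2.** *For $1\le k\le K$ and $1\le j\le d-1$, the sets $T_{p_k},T_{q_k},T_{r_{k,1}},\dots,T_{r_{k,j-1}}$ partition $2^{-(d-1)(k-1)-j}\,\mathbb Z$. In particular, $T_e\cap T_f=\emptyset$ whenever $e$ and $f$ are adjacent.*

*Proof.* For any $h>0$, the sets $h\mathbb Z$ and $h(\mathbb Z+\frac12)$ partition $\frac h2\mathbb Z$. The first assertion follows by induction on $j$.

For the second, we have $T_{p_k}\cap T_{q_k}=\emptyset$. If $e$ is a lower neighbour of $f$, then $T_e\subset2^{-\ell(f)}\mathbb Z$ by the first assertion, and this set is disjoint from $T_f$. ∎

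**Proposition 3.3.** *Let $\eta=2^{-(d-1)K-1}$. The path*
$$\xi_e(t)=w(e)\operatorname{dist}(t,T_e),\qquad t\in[\eta,1-\eta],$$
*is a trajectory of the linear system of $A$. The edges at $b_K$ have $2^{(d-1)K}-1$ collisions in total.*

*Proof.* The edge $e$ collides at the times of $T_e\cap(0,1)$, always with speed $w(e)$. These times are multiples of $2\eta$, so they lie in the interior of $[\eta,1-\eta]$. Edges that collide simultaneously are disjoint by Lemma 3.2.

We check (2.2) in each coordinate $f$. The slope of $\xi_f$ jumps by $2w(f)=w(f)A_{ff}$ at the points of $T_f$. It jumps by $-2w(f)$ at the midpoints between consecutive points of $T_f$, and has no other jumps. So we must show that the edges $e\ne f$ contribute $-2w(f)$ at these midpoints and nothing at other times.

*Case 1: $f=q_k$.* The only contributing edge is $p_k$. The midpoints form $T_{p_k}$, and each collision at $p_k$ contributes $w(p_k)\cdot(-1)=-2$.

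*Case 2: $f=r_{k,j}$ with $j\le d-2$.* The contributing edges are the lower neighbours, and the midpoints form $2^{-\ell(f)}\mathbb Z$. By Lemma 3.2, exactly one lower neighbour $e$ collides at each midpoint, and none collides at any other time. It contributes $w(e)A_{fe}=-2$.

*Case 3: $f=p_k$ with $k\ge2$.* The contributing edges are $q_k$ and the lower neighbours, and the midpoints form $2^{-\ell(f)}\mathbb Z=T_{q_k}$. At each midpoint, $q_k$ contributes $-1$ and exactly one lower neighbour contributes $-3$. The total is $-4=-2w(p_k)$. None of these edges collides at any other time.

*Case 4: $f=p_1$.* The only contributing edge is $q_1$. The midpoints form $T_{q_1}=\mathbb Z$, which misses $(0,1)$, so there is nothing to check.

Finally, by Lemma 3.2 with $k=K$ and $j=d-1$, the collision times of the edges at $b_K$ partition $2^{-(d-1)K}\mathbb Z\cap(0,1)$. This set has $2^{(d-1)K}-1$ elements. ∎

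## 4. Realization by balls

### 4.1. Prescribing the angles

**Proposition 4.1.** *For all sufficiently small $\varepsilon>0$, the tree $\Gamma$ has a realization in $\mathbb R^d$ whose Gram matrix $G(\varepsilon)$ satisfies the following.*

1. *If $e$ is a lower neighbour of $f$, then $G(\varepsilon)_{fe}=A_{fe}\,\varepsilon^{\ell(f)-\ell(e)}$.*
2. *For each $k$, $G(\varepsilon)_{p_kq_k}\to-1$ as $\varepsilon\to0$.*

*Proof.* We identify each vertex with its position. At $b_k$, for $1\le k\le K$, we choose unit vectors $L_k,R_k,Y_{k,1},\dots,Y_{k,d-1}$. They will point from $b_k$ along the edges $p_k,q_k,r_{k,1},\dots,r_{k,d-1}$ respectively. Write $Z_k=Y_{k,d-1}$.

Condition (1) prescribes all the inner products between these vectors except $\langle L_k,R_k\rangle$. The vector $Z_K$ corresponds to no edge, and we prescribe its inner products with the others to be zero. All prescribed inner products between distinct vectors tend to zero with $\varepsilon$.

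Let $u_1,\dots,u_d$ be the standard basis of $\mathbb R^d$. We put $L_1=-u_1$ and $L_{k+1}=-Z_k$. By induction on $k$, we arrange that, as $\varepsilon\to0$,
$$Z_k\to\begin{cases}u_2&k\text{ odd},\\ u_1&k\text{ even},\end{cases}\qquad Y_{k,j}\to(-1)^ku_{j+2}\quad(j\le d-2),\qquad R_k+L_k\to0 .$$

Suppose $L_k$ has been chosen. The desired limits of $L_k,Y_{k,1},\dots,Y_{k,d-1}$ form an orthonormal basis. Extend $L_k$ to an orthonormal basis converging to this one. The prescribed Gram matrix of $L_k,Y_{k,1},\dots,Y_{k,d-1}$ tends to the identity. Applying its Cholesky factor to our basis fixes $L_k$ and produces the required vectors $Y_{k,j}$.

Let $H$ be the hyperplane spanned by the $Y_{k,j}$. There is a unique vector $R'\in H$ having the inner products with the $Y_{k,j}$ that are prescribed for $R_k$, and $R'\to0$. Let $n_H$ be the unit normal to $H$ that is close to $-L_k$, and put
$$R_k=R'+\sqrt{1-|R'|^2}\;n_H .$$
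This completes the induction, and gives (1) and (2).

Now define
$$b_0=0,\qquad b_k=b_{k-1}-L_k,\qquad c_k=b_k+R_k,\qquad a_{k,j}=b_k+Y_{k,j}.$$
All edges have length $1$. We must show that all other distances exceed $1$.

As $\varepsilon\to0$, the vertices converge to points of $\mathbb Z^d$. The limits of the $b_k$ and $c_k$ lie in the $(u_1,u_2)$-plane. In the coordinates $(x_1+x_2,\ x_1-x_2)$ on this plane, they are as follows.

| | $k$ even | $k$ odd |
|---|---|---|
| $b_k$ | $(k,0)$ | $(k,1)$ |
| $c_k$ | $(k+1,-1)$ | $(k+1,2)$ |

These points are distinct. Two of them are at distance $1$ exactly when both coordinates differ by $1$. Apart from the edges of $\Gamma$, this happens only for the pairs $\{c_k,b_{k+2}\}$.

The limit of $a_{k,j}$ is $b_k+(-1)^ku_{j+2}$. Since the signs alternate, its distance from every limit point other than $b_k$ is at least $\sqrt2$.

So for small $\varepsilon$, only the pairs $\{c_k,b_{k+2}\}$ need attention. We have $b_{k+2}-c_k=Z_k+Z_{k+1}-R_k$ and $Z_k=-L_{k+1}$. Hence
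$$|b_{k+2}-c_k|\ \ge\ \langle b_{k+2}-c_k,\ Z_k\rangle\ =\ 1-\langle Z_{k+1},L_{k+1}\rangle-\langle R_k,Z_k\rangle\ >\ 1,$$
because the last two inner products are negative by (1). ∎

### 4.2. Proof of the Main Theorem

**Proposition 4.2.** *For small $\varepsilon>0$, the linear system of $G(\varepsilon)$ has a trajectory with the same number of collisions on each edge as the trajectory in Proposition 3.3.*

*Proof.* Define
$$A(\varepsilon)_{fe}=\varepsilon^{\ell(e)-\ell(f)}\,G(\varepsilon)_{fe}.$$
This matrix has diagonal entries $2$ and vanishes on disjoint pairs. If $e$ is a lower neighbour of $f$, then Proposition 4.1(1) and the symmetry of $G(\varepsilon)$ give
$$A(\varepsilon)_{fe}=A_{fe},\qquad A(\varepsilon)_{ef}=A_{fe}\,\varepsilon^{2(\ell(f)-\ell(e))}\longrightarrow0 .$$
The entries for the pairs $\{p_k,q_k\}$ tend to $-1$ by Proposition 4.1(2). Thus $A(\varepsilon)\to A$.

By Lemma 2.3, for small $\varepsilon$ the linear system of $A(\varepsilon)$ has a trajectory $\xi$ with the required numbers of collisions. Put $x_e=\varepsilon^{\ell(e)}\xi_e$. A collision of $\xi$ at $e$ with speed $w$ is a collision of $x$ with speed $\varepsilon^{\ell(e)}w$. It changes $\dot x_f$ by
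$$\varepsilon^{\ell(f)}\,w\,A(\varepsilon)_{fe}=\big(\varepsilon^{\ell(e)}w\big)\,G(\varepsilon)_{fe}.$$
So $x$ is a trajectory of the linear system of $G(\varepsilon)$. ∎

**Corollary 4.3.** *Let $d\ge2$, $n\ge d+1$ and $K=\lfloor(n-1)/d\rfloor$. A nonempty open set of initial conditions for $n$ identical balls in $\mathbb R^d$ gives regular motions in which one ball has $2^{(d-1)K}-1$ collisions. All colliding pairs are edges of a tree of valence at most $d+1$.*

*Proof.* The tree $\Gamma$ has $dK+1\le n$ vertices and valence at most $d+1$. Apply Proposition 2.4 to the realization from Proposition 4.1 and the trajectory from Proposition 4.2. By Proposition 3.3, the ball $b_K$ has the stated number of collisions. Place any remaining balls far from these and from each other. ∎

## 5. Collision sequences and reduced words

### 5.1. Convex functions from positive roots

Let $(W,S)$ be a Coxeter system with $S$ finite. Its geometric representation has basis $\{\alpha_s\}_{s\in S}$ and bilinear form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, where $m_{ss}=1$. The generators act by $s\beta=\beta-2B(\beta,\alpha_s)\alpha_s$. We use two standard facts [Hum90, §§5.4–5.7].

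- The root $g\alpha_s$ is positive, meaning that all its coefficients are nonnegative, if $gs$ is longer than $g$. Otherwise it is negative.
- The only positive root that $s$ makes negative is $\alpha_s$.

Let $\{f_s\}_{s\in S}$ be convex functions on a Euclidean space. Suppose that they are $C^1$, with gradients of length $1$, near the set $D=\{f_s\ge0\text{ for all }s\}$.

A *billiard trajectory* in $D$ is a continuous piecewise linear path $x$ that meets the zero sets of the $f_s$ only at finitely many times $t_1<\dots<t_N$, and is straight at all other times. At time $t_j$ exactly one function $f_{s_j}$ vanishes, and
$$\dot x(t_j+)=\dot x(t_j-)+2w_j\nabla f_{s_j},\qquad w_j=-\langle\dot x(t_j-),\nabla f_{s_j}\rangle>0 .$$

**Theorem 5.1.** *Suppose that $\langle\nabla f_s,\nabla f_t\rangle\ge-\cos(\pi/m_{st})$ on $D$ for all $s,t\in S$. Then, for every billiard trajectory in $D$, the word $s_1s_2\cdots s_N$ is reduced in $W$.*

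*Proof.* Suppose not. After passing to a shortest non-reduced consecutive subword and reindexing, we may assume that $s_1\cdots s_k$ is not reduced, while $s_1\cdots s_{k-1}$ and $s_2\cdots s_k$ are reduced.

Put $\beta_1=\alpha_{s_1}$ and $\beta_j=s_j\beta_{j-1}$ for $2\le j\le k$. By the first fact above, $\beta_1,\dots,\beta_{k-1}$ are positive and $\beta_k$ is negative. By the second, $\beta_{k-1}=\alpha_{s_k}$.

Write $\beta_j=\sum_s\beta_j^s\alpha_s$. Define $\varphi\colon[t_1,t_k]\to\mathbb R$ by
$$\varphi(t)=\sum_{s\in S}\beta_j^s\,f_s(x(t))\qquad\text{for } t\in[t_j,t_{j+1}],\quad 1\le j\le k-1 .$$
The roots $\beta_{j-1}$ and $\beta_j$ differ only in the coefficient of $\alpha_{s_j}$, and $f_{s_j}(x(t_j))=0$. So $\varphi$ is well defined and continuous. It is convex on each interval $[t_j,t_{j+1}]$, since the coefficients are nonnegative and $x$ is affine there.

For $2\le j\le k-1$, we use $\beta_j=\beta_{j-1}-2B(\beta_{j-1},\alpha_{s_j})\alpha_{s_j}$ and $\langle\dot x(t_j+),\nabla f_{s_j}\rangle=w_j$ to compute
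$$\varphi'(t_j+)-\varphi'(t_j-)=2w_j\sum_{s\in S}\beta_{j-1}^s\Big(\langle\nabla f_s,\nabla f_{s_j}\rangle-B(\alpha_s,\alpha_{s_j})\Big)\ \ge\ 0 .$$
Hence $\varphi$ is convex on all of $[t_1,t_k]$. Since $\varphi(t_1)=0$ and $\varphi'(t_1+)=w_1>0$, we get $\varphi(t_k)>0$.

On the other hand, $\beta_{k-1}=\alpha_{s_k}$ gives $\varphi(t_k)=f_{s_k}(x(t_k))=0$. This is a contradiction. ∎

### 5.2. Cones and balls

**Corollary 5.2.** *Theorem 1.2 holds.*

*Proof.* Apply Theorem 5.1 to the linear functions $f_s=\langle n_s,\cdot\rangle$. If $W$ is finite, the maximal length of a reduced word equals the number of reflections.

For sharpness, let $C$ be a Weyl chamber of $W$. A generic segment from the interior of $C$ to the interior of $-C$ crosses every reflecting hyperplane once, at distinct times. Folding it into $C$ gives a billiard trajectory with one collision for each reflection. ∎

**Corollary 5.3.** *Consider a regular motion of $n$ identical balls in $\mathbb R^d$ whose colliding pairs are edges of a graph $\Gamma$. Let $W$ be the Coxeter group generated by the edges of $\Gamma$, with $m_{ef}=3$ for adjacent edges and $m_{ef}=2$ for disjoint edges. Then the sequence of colliding pairs is a reduced word of $W$. If $\Gamma$ is a path, there are at most $n(n-1)/2$ collisions.*

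*Proof.* For $e=ij$, put $f_e(z)=(|z_i-z_j|-1)/\sqrt2$. This function is convex, and its gradient has length $1$ wherever $z_i\ne z_j$. The gradients for disjoint edges are orthogonal. For adjacent edges, their inner product is half the cosine of the angle at the common ball, so it is at least $-\frac12$. Thus Theorem 5.1 applies.

If $\Gamma$ is a path on at most $n$ vertices, then $W$ is a symmetric group on at most $n$ letters. Its reduced words have length at most $n(n-1)/2$. ∎

**Remark 5.4.** As $\varepsilon\to0$, the matrices $G(\varepsilon)$ of Proposition 4.1 converge to the Cartan matrix of type $A_2^{K}\times A_1^{(d-2)K}$. By Theorem 1.2, a trajectory in the corresponding chamber has at most $(d+1)K$ collisions. Cones with arbitrarily close angles admit at least $2^{(d-1)K}-1$ collisions. So the angle hypothesis of Theorem 1.2 cannot be relaxed by any fixed positive amount. For cones close to an orthant, this phenomenon was discovered in [BI21].

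## References

[BD19] K. Burdzy and M. Duarte, *A lower bound for the number of elastic collisions*, Comm. Math. Phys. 372 (2019).

[BFK98] D. Burago, S. Ferleger and A. Kononenko, *Uniform estimates on the number of collisions in semi-dispersing billiards*, Ann. of Math. 147 (1998).

[BI21] D. Burago and S. Ivanov, *Examples of exponentially many collisions in a hard ball system*, Ergodic Theory Dynam. Systems 41 (2021).

[Bur22] K. Burdzy, *An improved upper bound on the number of billiard ball collisions*, Comm. Math. Phys. 391 (2022).

[Che] L. Chen, preprint on collisions of point masses on a line and the numbers game, circa 2007. Cited from memory, for attribution only.

[Hum90] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[Sin78] Ya. G. Sinai, *Billiard trajectories in a polyhedral angle*, Russian Math. Surveys 33 (1978).

[Vas79] L. N. Vaserstein, *On systems of particles with finite-range and/or repulsive forces*, Comm. Math. Phys. 69 (1979).
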